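# On the Optimality of Functional Dimension Reduction with Finitely Many Measurements per Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and at what rate, the central space of a functional multiple-index model can be estimated if each of $n$ curves is measured with error at $N$ random times. For a Gaussian predictor and a $d$-dimensional central space, $N\ge d+1$ measurements are necessary and sufficient to guarantee identification without the coverage condition. Under the linearity and coverage conditions the threshold is $N\ge2$. Without the linearity condition no finite $N$ suffices. From the first two thresholds onward, a corrected form of inverse regression attains the squared-error rate
$$n^{-\frac{2\beta-1}{\alpha+2\beta}}+(nN)^{-\frac{2\beta-1}{2\alpha+2\beta}}+(nN)^{-\frac{\nu}{\nu+1}},$$
where $\alpha,\beta,\nu$ describe the eigenvalues, the indices and the sample paths. The estimator knows neither these exponents, nor $d$, nor the eigenfunctions, and it loses no logarithmic factor. A matching lower bound holds for every regular link, even when the link is known.

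## 1 Introduction

Sufficient dimension reduction (SDR) replaces a predictor by a few linear features that carry all its information about a response $Y$. For a random curve $X$ in $\mathcal H=L^2[0,1]$, the multiple-index model states that
$$Y\perp\!\!\!\perp X\mid \langle\boldsymbol\beta_1,X\rangle,\dots,\langle\boldsymbol\beta_d,X\rangle. \tag{1.1}$$
The target is the *central space* $\mathcal S_{Y|X}=\mathrm{span}\{\boldsymbol\beta_1,\dots,\boldsymbol\beta_d\}$.

Ferré and Yao (2003) extended sliced inverse regression (Li, 1991) to this model. Chen, Tian, Huang, Lin and Liu (2023) proved that the resulting method, FSIR, attains the minimax rate $n^{-(2\beta-1)/(\alpha+2\beta)}$, which is also the rate for functional linear regression (Hall and Horowitz, 2007). Their theorem has three main restrictions. The curves must be observed completely and without noise. The truncation level depends on the unknown $\alpha$ and $\beta$. Finally, the *coverage condition* must hold, which excludes models as simple as $Y=|\langle\boldsymbol\beta_1,X\rangle|+\text{noise}$ with Gaussian $X$.

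In longitudinal studies one observes only
$$Y_i\quad\text{and}\quad (T_{ij},W_{ij}),\qquad W_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad i\le n,\ j\le N, \tag{1.2}$$
and $N$ is often small. Jiang, Yu and Wang (2014) and Yao, Lei and Wu (2015) developed inverse regression for sparse data and derived convergence rates. Both methods use $\mathbb E[X\mid Y]$, so they need coverage, and neither comes with a minimax lower bound for the central space. Lee and Li (2022) gave exhaustive functional estimators based on derivatives of a regression on the curves. When $N$ is bounded, however, neither a subject's curve nor its indices can be recovered, and it is unclear whether the central space is even identifiable.

More is known for the linear model. Zhou, Yao and Zhang (2023) showed that the complete-data rates are attainable when $N$ grows fast enough. Yan and Yao (2026a,b) obtained minimax rates from sparse to dense designs, and Cai and Li (2026) obtained minimax and adaptive results for trigonometric eigenfunctions. These works do not address an unknown link or several indices.

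This paper solves the identification problem and the minimax problem for (1.1)–(1.2).

### 1.1 Major contributions

**(i)** For Gaussian predictors we remove the coverage condition. We treat $d$ measurements of a curve as part of the response and subtract the bias this creates. The resulting directions span the whole central space (Proposition 1).

**(ii)** We construct a polynomial-time estimator whose risk is at most a constant times
$$\rho_{n,N}:=n^{-\frac{2\beta-1}{\alpha+2\beta}}+(nN)^{-\frac{2\beta-1}{2\alpha+2\beta}}+(nN)^{-\frac{\nu}{\nu+1}}. \tag{1.3}$$
This holds for all $N\ge d+1$ if $X$ is Gaussian, and for all $N\ge2$ under linearity and coverage (Theorem 1). The truncation level and $d$ are chosen from the data. No eigenvalue gaps or sliced stability conditions are used.

**(iii)** We prove that (1.3) cannot be improved for any fixed regular link (Theorem 2).

**(iv)** We prove that the thresholds $2$ and $d+1$ are exact, and that there is no finite threshold without linearity (Theorem 3).

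To our knowledge, these are the first minimax results and the first sharp identification thresholds for SDR with discretely observed curves. We claim no novelty for the first two terms of (1.3) in the linear model.

Several tools are borrowed. Fourier test functions were used for exhaustive SDR by Zhu and Zeng (2006). Stein's identity was used in SDR by Li (1992), and for complete Gaussian curves by Balasubramanian, Müller and Sriperumbudur (2022). Covariances are estimated from products of distinct measurements, as in Yao, Müller and Wang (2005), and the sample is split, as in Zhou et al. (2023). Projection estimators tuned by the method of Lepski (1991) appear in Comte and Johannes (2012).

### 1.2 Notations and organization

We write $\|\cdot\|$ for Hilbert and operator norms, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. For a random element, $\|\xi\|_q=(\mathbb E\|\xi\|^q)^{1/q}$, and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The operator $x\otimes y$ maps $z$ to $\langle x,z\rangle y$. The projection onto $\mathcal S$ is $P_{\mathcal S}$, the pseudo-inverse of $A$ is $A^\dagger$, and $\preceq$ is the semidefinite order. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$ or $N$.

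We fix an orthonormal basis $\{e_k\}$ of $\mathcal H$. Let $P_K$ be the projection onto $\mathcal H_K=\mathrm{span}\{e_1,\dots,e_K\}$, and let $h_{K,t}=\sum_{k\le K}e_k(t)e_k$. We require
$$\sup_t\|h_{K,t}\|^2\lesssim K,\qquad \sup_t|P_Kf(t)|\lesssim\log(K+1)\sup_t|f(t)|, \tag{1.4}$$
and $\|(I-P_K)\psi\|^2=O(K^{-\nu})$ for each $\psi\in C_c^\infty(0,1)$. The cosine basis is an example. The $e_k$ need not be eigenfunctions of the covariance.

Section 2 describes the estimator, Section 3 states the results, and Section 4 discusses their limits. All proofs are in the appendices.

## 2 Functional Corrected Inverse Regression

Subjects are i.i.d. The times $T_{ij}$ are i.i.d. uniform on $[0,1]$, and the errors $\varepsilon_{ij}$ are i.i.d. and centered. Times, errors and the pairs $(X_i,Y_i)$ are mutually independent. We drop the index $i$ for a generic subject.

The curve $X$ is centered. Its covariance $\Gamma$ is non-singular, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $\phi_j$. Normalize $B=(\boldsymbol\beta_1,\dots,\boldsymbol\beta_d):\mathbb R^d\to\mathcal H$ by $B^*\Gamma B=I_d$, and put
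$$Z=B^*X,\qquad g(t)=\big(\Gamma\boldsymbol\beta_1(t),\dots,\Gamma\boldsymbol\beta_d(t)\big)^\top .$$
The *linearity condition* reads $\mathbb E[X\mid Z]=\Gamma BZ$. It holds when $X$ is Gaussian. We call the joint law $Q$ of $(Z,Y)\in\mathbb R^d\times\mathbb R$ the *link*.

**Definition 1.** A link $Q$ is

- *covering* if $\mathrm{var}(\mathbb E[Z\mid Y])$ is non-singular;
- *irreducible* if $Z\sim N(0,I_d)$ and there is no unit vector $u$ such that $u^\top Z$ is independent of $(Y,Z-uu^\top Z)$;
- *regular* if $Z\sim N(0,I_d)$ and the laws $Q_z$ of $Y$ given $Z=z$ satisfy $\mathrm{KL}(Q_z,Q_{z'})\le C|z-z'|^2$ for some $C$.

The first property is the coverage condition. The second says only that no index in (1.1) is superfluous. The third is needed only for lower bounds, and it holds when $Y$ is a Lipschitz function of $Z$ plus Gaussian noise.

Fix an integer $s\ge0$, the *order*. Let $F_1,F_2,\dots$ enumerate the variables
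$$\frac{\cos(\omega^\top x)}{1+|\omega|},\quad\frac{\sin(\omega^\top x)}{1+|\omega|},\qquad x=(Y,W_1,\dots,W_s,T_1,\dots,T_s),\quad\omega\in\mathbb Q^{2s+1}.$$
Write $\partial_j$ for the derivative in $W_j$, and define
$$q_k(t)=\sum_{j\le s}\mathbb E[\partial_jF_k\mid T_j=t],\qquad c_k=\mathbb E\Big[F_kZ-\sum_{j\le s}g(T_j)\,\partial_jF_k\Big],\qquad b_k=Bc_k. \tag{2.1}$$

**Lemma 1.** *Suppose that $X$ is Gaussian, or that $s=0$ and the linearity condition holds. Then $\mathbb E[F_kX]=\Gamma(b_k+q_k)$.*

For $s=0$ this is the identity behind FSIR. For $s>0$ the direction $\Gamma^{-1}\mathbb E[F_kX]$ generally lies outside the central space, but the discrepancy $q_k$ depends only on observable variables. Subtracting an estimate of it gives *functional corrected inverse regression* (FCIR).

**Algorithm 1 (FCIR of order $s$).** The inputs are constants $L$ and $\kappa$, and data with $N\ge\max(2,s+1)$. Put $\gamma=1/(2L+2)$.

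1. If $N>n$, keep $n$ measurements per curve and reset $N=n$. Split the subjects into two halves, with sample averages $\mathbb E_1$ and $\mathbb E_2$. Put $N_2=\lceil N/(s+2)\rceil$ and $N_1=N-N_2$. For a resolution $K$, define
$$U=\frac1{N_1}\sum_{j\le N_1}W_jh_{K,T_j},\quad V=\frac1{N_2}\sum_{j>N_1}W_jh_{K,T_j},\quad \widehat\Sigma_l=\tfrac12\mathbb E_l[U\otimes V+V\otimes U]\quad(l=1,2).$$
2. For $k\le\log n$, compute $\widehat q_k=\mathbb E_1\big[\sum_{j\le s}(\partial_jF_k)h_{n,T_j}\big]$ and the corrected response $R_k=F_k-\widehat q_k(T_1)W_1$.
3. Let $\mathcal V$ be the set of integer powers of $2$ in $[n^{-1},n^{-1/4}]$. For each $v\in\mathcal V$, take $K=\lceil\min(nNv,v^{\gamma-1})\rceil$. Let $\widehat\lambda_1\ge\widehat\lambda_2\ge\cdots$ be the positive eigenvalues of $\widehat\Sigma_1$, followed by zeros. Let $\widehat m$ be the number of $j$ such that
$$\widehat\lambda_j\ge v\qquad\text{and}\qquad\frac jn\Big(\frac1{\widehat\lambda_j}+\frac1{N\widehat\lambda_j^2}\Big)\le v. \tag{2.2}$$
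Let $\Pi$ project onto the first $\widehat m$ eigenfunctions, and set $\widehat b_{k,v}=(\Pi\widehat\Sigma_2\Pi)^\dagger\,\mathbb E_2[R_kV]$.
4. Set $\widehat b_k=\widehat b_{k,v}$ for the smallest $v\in\mathcal V$ such that $\|\widehat b_{k,v}-\widehat b_{k,v'}\|^2\le\kappa v'$ for all $v'\in\mathcal V$ with $v'\ge v$.
5. Return the span $\widehat{\mathcal S}$ of those left singular functions of $(k^{-1}\widehat b_k)_{k\le\log n}$ whose singular values exceed $n^{-1/7}$.

Note that $N_1\ge\max(1,s)$ and $N_1\asymp N_2\asymp N$. Hence $R_k$ and $V$ use different measurements.

## 3 Minimax rate optimality of FCIR

**Assumption 1.** $\|\langle X,u\rangle\|_{\psi_2}\le L\|\Gamma^{1/2}u\|$ for all $u\in\mathcal H$, and $\|\varepsilon_1\|_{\psi_2}\le L$.

**Assumption 2 (Rate-type condition).** For all $j,K\ge1$,
$$L^{-1}j^{-\alpha}\le\lambda_j\le Lj^{-\alpha},\qquad|B^*\phi_j|\le Lj^{-\beta},\qquad\|(I-P_K)\Gamma^{1/2}\|^2\le LK^{-\nu},$$
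where $1+1/L\le\nu\le\alpha\le L$ and $\alpha/2+1+1/L\le\beta\le L$.

Taking $L$ large covers every $\alpha>1$ and $\beta>\alpha/2+1$, which is the range in Chen et al. (2023). The third inequality measures the smoothness of the paths. For example, Brownian motion has $\alpha=\nu=2$ in the cosine basis. Eigenvalues may be repeated.

Let $\mathfrak M_{\rm lin}(Q)$ be the class of models with link $Q$ that satisfy the linearity condition and Assumptions 1 and 2 with given $(\alpha,\beta,\nu,L)$. Let $\mathfrak M_{\rm G}(Q)$ be the subclass in which $X$ is Gaussian. We treat two cases together:

- **Case (L):** $Q$ is covering, $\mathfrak M=\mathfrak M_{\rm lin}(Q)$, $s=0$ and $N\ge2$.
- **Case (G):** $Q$ is irreducible, $\mathfrak M=\mathfrak M_{\rm G}(Q)$, $s\ge d$ and $N\ge s+1$.

### 3.1 Exhaustiveness without the coverage condition

**Proposition 1.** *In both cases there are $k_0$ and $c>0$ such that $\sum_{k\le k_0}c_kc_k^\top\succeq cI_d$ for every model in $\mathfrak M$. In particular, $b_1,\dots,b_{k_0}$ span $\mathcal S_{Y|X}$.*

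Case (G) places no smoothness or moment condition on $Y$. It allows links that inverse moments up to any fixed order fail to detect.

### 3.2 Adaptive estimation of the directions

**Proposition 2.** *There is $\kappa_0$, depending only on $L$, $s$ and the basis, with the following property. If $\kappa\ge\kappa_0$, then in both cases, uniformly over $\mathfrak M$ and $N$,*
$$\mathbb P\Big(\max_{k\le\log n}\|\widehat b_k-b_k\|^2>C\rho_{n,N}\Big)\le Cn^{-2}.$$

### 3.3 Optimality of FCIR

**Theorem 1.** *Let $\kappa\ge\kappa_0$. In both cases there is a constant $C$, not depending on $n$ or $N$, such that*
$$\sup_{\mathfrak M}\mathbb E\big\|P_{\widehat{\mathcal S}}-P_{\mathcal S_{Y|X}}\big\|^2\le C\rho_{n,N},\qquad\sup_{\mathfrak M}\mathbb P(\dim\widehat{\mathcal S}\ne d)\le Cn^{-2}.$$

The lower bound holds separately for each regular link.

**Theorem 2.** *Let $Q$ be regular, and let $L$ be sufficiently large in terms of $(d,\alpha,\beta,\nu)$. There is $c>0$ such that for all $n$ and $N$,*
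$$\inf_{\widetilde{\mathcal S}}\ \sup_{\mathfrak M_{\rm G}(Q)}\mathbb P\Big(\big\|P_{\widetilde{\mathcal S}}-P_{\mathcal S_{Y|X}}\big\|^2\ge c\rho_{n,N}\Big)\ge0.9 .$$
*The infimum is over all estimators based on (1.2), including those that know $Q$.*

Since $\mathfrak M_{\rm G}(Q)\subset\mathfrak M_{\rm lin}(Q)$, the minimax rate for a regular link is $\rho_{n,N}$ in both cases. The first term of (1.3) is the complete-data rate. The second comes from measurement noise amplified by $\Gamma^{-1}$. The third is the cost of learning the leading eigenfunctions (compare Hall, Müller and Wang, 2006), and it exceeds the second when $2\beta-1>\nu(2\alpha+1)$.

Comparing the terms shows that the complete-data rate is attainable exactly when
$$N\gtrsim n^{\max\{\alpha,\ (2\beta-1)/\nu-\alpha-1\}/(\alpha+2\beta)} .$$

As an example, let $Y=|Z|+\text{Gaussian noise}$ with $d=2$, and take $\alpha=\nu=2$ and $\beta=3$. Then $\mathbb E[X\mid Y]=0$, so FSIR fails even with complete curves. FCIR attains the optimal squared error $n^{-1/2}$ with three measurements per curve, and $n^{-5/8}$ once $N\gtrsim n^{1/4}$.

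### 3.4 The number of measurements needed

**Theorem 3.** *Fix $1<\nu\le\alpha$ and $\beta>\alpha/2+1$. In each of the following situations there are two models that satisfy Assumptions 1 and 2 for some $L$, have different central spaces, and give the data (1.2) the same law for every $n$.*

*(i) $N=1$, $X$ is Gaussian, and both models have any prescribed link with $Z\sim N(0,I_d)$.*

*(ii) $N\le d$, $X$ is Gaussian, and both models have the same irreducible and regular link.*

*(iii) $N$ is any given integer, $d=1$, both links are covering, and linearity is not imposed.*

*In (i) and (ii) the two central spaces are at the maximal distance $1$.*

Theorems 1 and 3 together give the following classification.

| Predictor | Link | Smallest $N$ that guarantees identification |
|---|---|---|
| linearity condition | covering | $2$ |
| Gaussian | irreducible | $d+1$ |
| no linearity condition | covering, $d=1$ | none |

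**Remark 1.** The threshold $d+1$ concerns the worst case, and a particular Gaussian model may need fewer points. Suppose that no nonzero homogeneous polynomial vanishes on $\mathrm{span}\{g(t_1),\dots,g(t_s)\}$ for almost all $(t_1,\dots,t_s)$. Then Step 3 of Appendix A, applied to each homogeneous term of the entire function $\Psi(\omega_0,\cdot)$, shows that order $s$ is exhaustive for this model. The bound of Theorem 1 follows, with a constant depending on the model.

## 4 Discussion

For Gaussian curves, the coverage condition affects how many measurements are needed but does not affect the rate. Once $N\ge d+1$, an unknown link costs only a constant factor. Linearity behaves differently: if it is dropped, no fixed number of measurements guarantees identification.

The results have limits. They assume a known mean and independent uniform sampling times, so a common grid is not covered. Sub-Gaussian tails, the upper bound on the eigenvalues and path smoothness are not required by Chen et al. (2023). The tuning constant $\kappa$ must exceed a value determined by the a priori bound $L$, and we have not studied its calibration numerically.

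Two questions remain open. The constant in Proposition 1 comes from a compactness argument, and an explicit bound would be needed to let $d$ grow. Also, Theorem 3(iii) does not quantify how the ambiguity without linearity decreases as $N\to\infty$.

## References

Balasubramanian, K., H.-G. Müller and B. K. Sriperumbudur (2022). Functional linear and single-index models: A unified approach via Gaussian Stein identity. arXiv:2206.03975.

Cai and Li (2026). Preprint on minimax rates and adaptation in discretely observed functional linear regression, as described in Yan and Yao (2026b).

Chen, R., S. Tian, D. Huang, Q. Lin and J. S. Liu (2023). On the optimality of functional sliced inverse regression. arXiv:2307.02777; *Statistica Sinica*, doi:10.5705/ss.202023.0396.

Chen, R. Y., A. Gittens and J. A. Tropp (2012). The masked sample covariance estimator: An analysis using matrix concentration inequalities. *Information and Inference* 1, 2–20.

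Comte, F. and J. Johannes (2012). Adaptive functional linear regression. *Ann. Statist.* 40, 2765–2797.

Einmahl, U. and D. Li (2008). Characterization of LIL behavior in Banach space. *Trans. Amer. Math. Soc.* 360, 6677–6693.

Ferré, L. and A.-F. Yao (2003). Functional sliced inverse regression analysis. *Statistics* 37, 475–488.

Hall, P. and J. L. Horowitz (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* 35, 70–91.

Hall, P., H.-G. Müller and J.-L. Wang (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* 34, 1493–1517.

Jiang, C.-R., W. Yu and J.-L. Wang (2014). Inverse regression for longitudinal data. *Ann. Statist.* 42, 563–591.

Lee, K.-Y. and L. Li (2022). Functional sufficient dimension reduction through average Fréchet derivatives. *Ann. Statist.* 50, 904–929.

Lepski, O. V. (1991). Asymptotically minimax adaptive estimation I. *Theory Probab. Appl.* 36, 682–697.

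Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* 86, 316–327.

Li, K.-C. (1992). On principal Hessian directions for data visualization and dimension reduction. *J. Amer. Statist. Assoc.* 87, 1025–1039.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Yan, S. and F. Yao (2026a). Functional linear regression from sparse to dense designs: A pooling-ridge method and minimax optimality. arXiv:2608.25468.

Yan, S. and F. Yao (2026b). Functional principal component analysis: Minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yao, F., E. Lei and Y. Wu (2015). Effective dimension reduction for sparse functional data. *Biometrika* 102, 421–437.

Yao, F., H.-G. Müller and J.-L. Wang (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* 100, 577–590.

Yu, B. (1997). Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, 423–435. Springer.

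Zhou, H., F. Yao and H. Zhang (2023). Functional linear regression for discretely observed data: From ideal to reality. *Biometrika* 110, 381–393.

Zhu, Y. and P. Zeng (2006). Fourier methods for estimating the central subspace and the central mean subspace in regression. *J. Amer. Statist. Assoc.* 101, 1638–1651.

## A Proofs of Lemma 1 and Proposition 1

**Proof of Lemma 1.** If $s=0$, then (1.1) and linearity give $\mathbb E[X\mid Z,Y]=\Gamma BZ$, and the claim follows.

If $X$ is Gaussian, write $X=\Gamma BZ+X^\perp$. The curve $X^\perp$ is Gaussian with covariance $\Gamma^\perp=\Gamma-\Gamma BB^*\Gamma$. By (1.1) it is independent of $(Z,Y)$. Conditionally on $(Z,Y)$, the times and the errors, Gaussian integration by parts gives
$$\mathbb E[F_k\langle X^\perp,u\rangle]=\sum_{j\le s}\mathbb E\big[\partial_jF_k\,(\Gamma^\perp u)(T_j)\big]=\langle\Gamma^\perp q_k,u\rangle .$$
Hence $\mathbb E[F_kX]=\Gamma q_k+\Gamma B(\mathbb E[F_kZ]-B^*\Gamma q_k)$. Finally, $B^*\Gamma q_k=\sum_j\mathbb E[g(T_j)\partial_jF_k]$. ∎

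Since $|F_k|\le1$ and $|q_k|\le s$, the last formula also gives $|c_k|\le1+s\sqrt L$. Therefore
$$|\langle b_k,\phi_j\rangle|\lesssim j^{-\beta}\quad\text{uniformly in }k. \tag{A.1}$$

**Proof of Proposition 1.** In Case (L) the $c_k$ depend only on $Q$. If $u^\top c_k=0$ for all $k$, then $\mathbb E[e^{i\omega Y}u^\top Z]=0$ for all $\omega$. Thus $\mathbb E[u^\top Z\mid Y]=0$, and $u=0$ by coverage. So finitely many $c_k$ span $\mathbb R^d$.

In Case (G), suppose the claim fails. Then there are models in $\mathfrak M_{\rm G}(Q)$, indexed by $r$, and unit vectors $u_r$ such that $u_r^\top c_k^{(r)}\to0$ for every $k$.

*Step 1: passing to a limit.* Assumption 2 gives $\|(I-P_K)\Gamma B\|^2\le LK^{-\nu}$ and
$$\mathbb E\|(I-P_K)X^\perp\|^2\le\sum_{k>K}\langle\Gamma e_k,e_k\rangle\lesssim K^{1-\nu}.$$
So the bounded sequence $g^{(r)}$ is relatively compact in $\mathcal H^d$, and the laws of $X^\perp$ are tight. The error laws are tight by Assumption 1. Along a subsequence, $u_r\to u$, $g^{(r)}\to g$, and both sequences of laws converge weakly.

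In every model, $|x|^2=\langle Bx,\Gamma Bx\rangle\lesssim|x|\,\|\Gamma Bx\|$ for $x\in\mathbb R^d$. Hence the coordinates of the limit $g$ are linearly independent.

By Skorokhod's representation we may assume that $X^\perp$ (in $\mathcal H$) and the errors converge almost surely, independently of each other, of $(Z,Y)$ and of the times. Then $W_j=g(T_j)^\top Z+X^\perp(T_j)+\varepsilon_j$ converges in probability. The functions $F_k$ and $\partial_jF_k$ are bounded and continuous. So the vectors $c_k$ defined by (2.1) from the limiting variables satisfy $u^\top c_k=0$ for all $k$.

*Step 2: Fourier inversion.* For $\omega\in\mathbb R^s$ and $t\in[0,1]^s$, put
$$\chi(\omega,t)=\mathbb E\exp\Big(i\sum_j\omega_j\{X^\perp(t_j)+\varepsilon_j\}\Big),\qquad\Psi(\omega_0,\zeta)=\mathbb E\big[e^{i\omega_0Y+i\zeta^\top Z}\,u^\top(Z-i\zeta)\big].$$
Combining sines and cosines, the equations $u^\top c_k=0$ become
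$$\int_{[0,1]^s}e^{i\omega'^\top t}\,\chi(\omega,t)\,\Psi\Big(\omega_0,\sum_j\omega_jg(t_j)\Big)\,dt=0$$
for all rational $(\omega_0,\omega,\omega')$. By continuity and uniqueness of the Fourier transform, for almost every $t$ the product $\chi\Psi$ vanishes for all $(\omega_0,\omega)$.

The characteristic function $\chi(\cdot,t)$ is nonzero near the origin, and $\Psi(\omega_0,\cdot)$ is entire because $Z$ is Gaussian. Thus $\Psi(\omega_0,\cdot)$ vanishes on $\mathrm{span}\{g(t_1),\dots,g(t_s)\}$ for almost every $t$.

*Step 3: conclusion.* Expanding the determinants gives
$$\int_{[0,1]^d}\det[g(t_1),\dots,g(t_d)]^2\,dt=d!\,\det\int_0^1 g(t)g(t)^\top dt>0 .$$
Since $s\ge d$, the span in Step 2 equals $\mathbb R^d$ on a set of positive measure. Hence $\Psi\equiv0$.

The derivative of $\zeta\mapsto e^{|\zeta|^2/2}\,\mathbb Ee^{i\omega_0Y+i\zeta^\top Z}$ in the direction $u$ is $ie^{|\zeta|^2/2}\Psi=0$. So for $\zeta\perp u$ and $x\in\mathbb R$,
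$$\mathbb Ee^{i\omega_0Y+i\zeta^\top Z+ixu^\top Z}=e^{-x^2/2}\,\mathbb Ee^{i\omega_0Y+i\zeta^\top Z}.$$
This says that $u^\top Z$ is independent of $(Y,Z-uu^\top Z)$, which contradicts irreducibility. ∎

## B Proof of Proposition 2

We may assume that $n$ is large. We may also assume $N\le n$, because $\rho_{n,n}\le3\rho_{n,N}$ for every $N$. Write $\rho=\rho_{n,N}$. Assumption 2 gives $n^{-1}\le\rho\le3n^{-1/3}$.

Put $\tau=1/(10L)$ and $p=10/\tau$. The abbreviation *w.h.p.* means with probability $1-O(n^{-4})$. In Steps 1–6, constants and $o(\cdot)$ terms depend only on $L$, $s$ and the basis. We use Lemmas 2–4 of Appendix F.

Fix $k$ and drop it from the notation. Fix $v\in\mathcal V$ with $v\ge\rho$. Steps 1–6 show that
$$\mathbb P\big(\|\widehat b_v-b\|^2>C_0v\big)\lesssim n^{-3}. \tag{B.1}$$

**Step 1: deterministic scales.** Let $m$ be the largest real number such that
$$m^{-\alpha}\ge v,\qquad\frac{m^{\alpha+1}}n+\frac{m^{2\alpha+1}}{nN}\le v. \tag{B.2}$$
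Put $\lambda=m^{-\alpha}$ and $\mu=1+1/(N\lambda)$. One inequality in (B.2) is an equality. Since $v\ge\rho$, either $m=v^{-1/\alpha}$, or $m\gtrsim n^{1/(\alpha+2\beta)}$, or $m\gtrsim(nN)^{1/(2\alpha+2\beta)}$. Using $2\beta-1>\alpha$, in each case
$$m\ge n^{2\tau},\qquad m^{1-2\beta}\lesssim v,\qquad m\mu/n\le v\lambda\le1/m. \tag{B.3}$$

We have $nNv\ge m^{2\alpha+1}$ and $(1-\gamma)\alpha\ge(1-\gamma)\nu\ge1+1/(2L)$. The definition of $K$ therefore gives
$$m\le K\lesssim v^{\gamma-1}\le1/v\le n/m,\qquad K\lesssim nNv,\qquad K^2\lesssim nN. \tag{B.4}$$

Write $P=P_K$, $\Sigma=P\Gamma P$ and $\eta=\|(I-P)\Gamma^{1/2}\|$. Then $\eta^2\lesssim(nNv)^{-\nu}+v^{1+1/(2L)}$. The first term is at most $m^{-2\alpha-1}$. It is also at most $v$, because $v\ge(nN)^{-\nu/(\nu+1)}$. Hence
$$\eta^2\lesssim v,\qquad\eta^2=o(\lambda). \tag{B.5}$$

**Step 2: the covariance estimates.** Let $M=(\Sigma+\lambda I)^{-1/2}$ on $\mathcal H_K$, and let $\Xi=\frac12M(U\otimes V+V\otimes U)M$. We have $\mathbb E\Xi=M\Sigma M$ and $\mathrm{tr}(M\Sigma M)\le\sum_j\lambda_j/(\lambda_j+\lambda)\lesssim m$. Lemma 2 gives
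$$\|\mathbb E\Xi^2\|+\|\Xi\|_p\lesssim\mu\Big(m+\frac K{N\lambda}\Big)\lesssim\frac nm ,$$
where we used (B.3) and $K\mu/(n\lambda)\le Kv/m\lesssim1/m$.

By Lemma 4, $\|M(\widehat\Sigma_l-\Sigma)M\|_p\lesssim n^{-\tau}\sqrt{\log n}$. By Markov's inequality, $\|M(\widehat\Sigma_l-\Sigma)M\|\le n^{-\tau/2}$ w.h.p.

Also $\frac12\Gamma-\eta^2I\preceq\Sigma\preceq2\Gamma+2\eta^2I$. Together with (B.5), this shows that w.h.p., on all of $\mathcal H$,
$$\tfrac13\Gamma-o(\lambda)I\preceq\widehat\Sigma_l\preceq3\Gamma+o(\lambda)I,\qquad l=1,2. \tag{B.6}$$

**Step 3: the selected subspace.** Assume (B.6) for $l=1$. The min-max principle gives $\lambda_j/3-o(\lambda)\le\widehat\lambda_j\le3\lambda_j+o(\lambda)$.

For $j\le cm$ with $c$ small, $\widehat\lambda_j\ge\lambda$, so (2.2) holds. For $j\ge Cm$ with $C$ large, $\widehat\lambda_j<\lambda$, so (2.2) fails, because (B.2) contains an equality. Thus $\widehat m\asymp m$, $\widehat\lambda_{\widehat m}\gtrsim\lambda$ and $\widehat\lambda_{\widehat m+1}\lesssim\lambda$.

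Put $\Pi^\perp=I-\Pi$, and regard $A=\Pi\Gamma\Pi$ as an operator on the range of $\Pi$. Applying (B.6) on the ranges of $\Pi$ and $\Pi^\perp$ gives
$$\|A^{-1}\|\lesssim1/\lambda,\qquad\|\Gamma^{1/2}\Pi^\perp\|^2\lesssim\lambda. \tag{B.7}$$

**Step 4: the approximation error.** Put $\Delta=\widehat\Sigma_1-\Sigma$ and $\delta=(n^\tau+K/N)/n$. For $j\le m$, the vector $\Delta\phi_j$ is the centered average of
$$\xi=\tfrac12\big(\langle U,P\phi_j\rangle V+\langle V,P\phi_j\rangle U\big).$$
By (B.5), $\|\Gamma^{1/2}P\phi_j\|^2\lesssim\lambda_j$. With $a=n\delta(\lambda_j+1/N)$, Lemma 2 gives
$$\mathbb E\|\xi\|^2\lesssim a,\qquad\sup_{\|u\|=1}\mathbb E\langle\xi,u\rangle^2\lesssim\lambda_j+1/N\le an^{-\tau},\qquad\|\xi\|_p^2\lesssim Ka\lesssim an^{1-\tau}.$$
By Lemma 3 and a union bound, with probability $1-O(n^{-3})$,
$$\|\Delta\phi_j\|^2\lesssim\delta(\lambda_j+1/N)\quad\text{for all }j\le m. \tag{B.8}$$

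Choose $c'\in(0,1)$ so that $\lambda_j\ge2\widehat\lambda_{\widehat m+1}$ for $j\le c'm$. For these $j$,
$$(\lambda_jI-\widehat\Sigma_1)\Pi^\perp\phi_j=\Pi^\perp\big\{(I-P)\Gamma+P\Gamma(I-P)-\Delta\big\}\phi_j .$$
The left side has norm at least $\lambda_j\|\Pi^\perp\phi_j\|/2$. On the right, the first term has norm at most $\eta\sqrt{\lambda_j}$. By (B.7), the second has norm at most $(\|\Pi^\perp\Gamma^{1/2}\|+\eta)\eta\lesssim\eta\sqrt{\lambda_j}$. Since $\eta^2+\delta\lesssim v$, (B.8) gives
$$\|\Pi^\perp\phi_j\|\lesssim\sqrt v\,j^{\alpha/2}+\sqrt{\delta/N}\,j^\alpha .$$

Expanding $b$ in the $\phi_j$ and using (A.1),
$$\|\Pi^\perp b\|\lesssim m^{1/2-\beta}+\sqrt v\sum_{j\ge1}j^{\alpha/2-\beta}+\sqrt{\delta/N}\sum_{j\le m}j^{\alpha-\beta}.$$
The first two terms are $O(\sqrt v)$. So is the third if $\beta\ge\alpha+1+\gamma/4$, because its sum is then bounded. Otherwise that sum is $O(m^{\alpha+1-\beta+\gamma/2})$, while (B.2) and (B.4) give
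$$\delta/N\lesssim K/(nN)\lesssim v^\gamma m^{-2\alpha-1}\le m^{-2\alpha-1-\gamma}.$$
The third term is then $O(m^{1/2-\beta})$. In all cases $\|\Pi^\perp b\|^2\lesssim v$.

Define $b^\circ=A^{-1}\Pi\Gamma b$, so that $b^\circ-b=A^{-1}\Pi\Gamma\Pi^\perp b-\Pi^\perp b$. Since $\|A^{-1}\Pi\Gamma^{1/2}\|^2=\|A^{-1}\|$, (B.7) yields
$$\|b^\circ-b\|^2\lesssim v,\qquad\|b^\circ\|\lesssim1. \tag{B.9}$$

**Step 5: the corrected response.** Put $r=q-\widehat q$. We claim that w.h.p. over the first half of the sample, a new subject satisfies
$$\mathbb E[RX]=\Gamma(b+r),\quad\|\Gamma^{1/2}r\|^2\lesssim n^{\tau-1},\quad\big\|\mathbb E[R^2\mid X]\big\|_2\lesssim1,\quad\|R\|_{2p}^2\lesssim n^\tau. \tag{B.10}$$
Here all expectations are conditional on the first half. For $s=0$ the claim follows from Lemma 1 and $|R|\le1$, so let $s>0$.

The identity follows from Lemma 1 and $\mathbb E[\widehat q(T_1)W_1X]=\Gamma\widehat q$.

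The function $\widehat q$ is an average of copies of $\xi=\sum_{j\le s}(\partial_jF)h_{n,T_j}$. We have $\mathbb E\xi=P_nq$, $\|\xi\|^2\lesssim n$ and $\mathbb E\langle\xi,u\rangle^2\lesssim\|u\|^2$. Lemma 2(a) gives $\|\Gamma^{1/2}\xi\|\lesssim1$. Apply Lemma 3 to $\xi$ with $a=n$, and to $\Gamma^{1/2}\xi$ with $a=n^\tau$. W.h.p.,
$$\|\widehat q\|\lesssim1,\qquad\|\Gamma^{1/2}(\widehat q-P_nq)\|^2\lesssim n^{\tau-1}.$$
Since $\|\Gamma^{1/2}(I-P_n)q\|^2\lesssim n^{-\nu}$, the second part of (B.10) follows.

The third part follows from $\mathbb E[R^2\mid X]\le2+2\int\widehat q(t)^2(X(t)^2+\mathbb E\varepsilon_1^2)\,dt$, Minkowski's inequality and Lemma 2(a).

For the fourth part, (1.4) gives $|\xi(t)|\lesssim n$, $\mathbb E\xi(t)^2\lesssim n$ and $|P_nq(t)|\lesssim\log n$. Rosenthal's inequality then gives $\mathbb E\int|\widehat q|^{2p}\lesssim(\log n)^{2p}$. By Markov's inequality, $\int|\widehat q|^{2p}\le n^{\tau p}$ w.h.p. Finally, Lemma 2(a) gives $\|R\|_{2p}^{2p}\lesssim1+\int|\widehat q|^{2p}$.

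**Step 6: the stochastic error.** Condition on a first half for which the conclusions of Steps 3–5 hold. Put $\widehat A=\Pi\widehat\Sigma_2\Pi$ and
$$\xi=A^{-1/2}\Pi\Big(RV-\tfrac12\langle U,b^\circ\rangle V-\tfrac12\langle V,b^\circ\rangle U\Big).$$
Given $X$, the pair $(R,U)$ is independent of $V$. Thus $\mathbb E[RV]=P\Gamma(b+r)$ and $\mathbb E\xi=A^{-1/2}\Pi\Gamma r$. It follows that
$$\|\mathbb E\xi\|^2\le\|\Gamma^{1/2}r\|^2\lesssim m/n\le v\lambda.$$

By Lemma 2, (B.7), (B.9) and (B.10), $\mathbb E\langle\xi,u\rangle^2\lesssim\mu$ for every unit vector $u$. Summing over a basis of the range of $\Pi$ gives $\mathbb E\|\xi\|^2\lesssim m\mu$. Hölder's inequality, Lemma 2(c) and (B.4) give
$$\|\xi\|_p^2\lesssim\Big(m+\frac K{N\lambda}\Big)\Big(n^\tau+\frac KN\Big)\le\mu\Big(Kn^\tau+\frac{K^2}N\Big)\lesssim\mu n\le m\mu\,n^{1-\tau}.$$
Lemma 3 with $a=m\mu$, together with (B.3), now gives $\|\mathbb E_2\xi\|^2\lesssim v\lambda$ w.h.p.

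On the event (B.6) for $l=2$, we have $\widehat A\succeq A/4$ by (B.7). Since $\widehat b_v-b^\circ=\widehat A^{-1}A^{1/2}\,\mathbb E_2\xi$,
$$\|\widehat b_v-b^\circ\|^2\lesssim\lambda^{-1}\|\mathbb E_2\xi\|^2\lesssim v.$$
With (B.9), this proves (B.1).

**Step 7: selection of $v$.** There are $O(\log^2n)$ pairs $(k,v)$. So with probability $1-O(n^{-2})$, $\|\widehat b_{k,v}-b_k\|^2\le C_0v$ for all $k\le\log n$ and all $v\in\mathcal V$ with $v\ge\rho$. Let $v_*\le2\rho$ be the smallest such $v$, and put $\kappa_0=4C_0$.

On this event $v_*$ passes the test in step 4 of Algorithm 1. The selected value is therefore at most $v_*$, and its own test gives $\|\widehat b_k-\widehat b_{k,v_*}\|^2\le\kappa v_*$. Hence $\|\widehat b_k-b_k\|^2\le4(\kappa+C_0)\rho$. ∎

## C Proof of Theorem 1

Bounded values of $n$ are absorbed in $C$, with $\widehat{\mathcal S}$ arbitrary if the algorithm is undefined.

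Put $D=(k^{-1}b_k)_{k\le\log n}$ and $\widehat D=(k^{-1}\widehat b_k)_{k\le\log n}$. We have $\|Bx\|\ge\lambda_1^{-1/2}|x|$. So by Proposition 1, for large $n$ the operator $D$ has range $\mathcal S_{Y|X}$, and its $d$-th singular value satisfies $\sigma_d(D)\ge c'>0$ uniformly over $\mathfrak M$.

By Proposition 2, with probability $1-O(n^{-2})$ we have $\|\widehat D-D\|^2\lesssim\rho_{n,N}\lesssim n^{-1/3}$. By Weyl's inequality, exactly $d$ singular values of $\widehat D$ then exceed $n^{-1/7}$. Moreover,
$$\|(I-P_{\widehat{\mathcal S}})D\|\le\|D-\widehat D\|+\sigma_{d+1}(\widehat D)\le2\|D-\widehat D\|.$$
The two spaces have the same dimension, so
$$\|P_{\widehat{\mathcal S}}-P_{\mathcal S_{Y|X}}\|=\|(I-P_{\widehat{\mathcal S}})P_{\mathcal S_{Y|X}}\|\le2\|D-\widehat D\|/\sigma_d(D).$$
On the remaining event the loss is at most $1$, and $n^{-2}\le\rho_{n,N}$. ∎

## D Proof of Theorem 2

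Let the errors be $N(0,1)$, and put $\Gamma_0=\sum_jj^{-\alpha}e_j\otimes e_j$. We apply Lemma 5 to two families. The constant $C_1$ below is chosen large.

### D.1 The first two terms

Take $X\sim N(0,\Gamma_0)$ and
$$m=\big\lceil C_1\min\{n^{1/(\alpha+2\beta)},(nN)^{1/(2\alpha+2\beta)}\}\big\rceil\ge\max(d,8).$$
For $\theta\in\{-1,1\}^m$, let
$$\boldsymbol\beta_1^\theta=a_me_1+m^{-\beta}\sum_{j\le m}\theta_je_{m+j},\qquad\boldsymbol\beta_l=l^{\alpha/2}e_l\quad(2\le l\le d).$$
Here $a_m\in[1/2,1]$ is chosen so that $B^*\Gamma_0B=I_d$, and it does not depend on $\theta$. Given $X$, draw $Y$ from $Q_Z$. These models belong to $\mathfrak M_{\rm G}(Q)$.

Put $w=\boldsymbol\beta_1^{\theta'}-\boldsymbol\beta_1^\theta$. The two first indices have equal norms of order $1$, form an acute angle, and are orthogonal to the other indices. So the central spaces are at distance $\gtrsim\|w\|$. If $\theta$ and $\theta'$ differ in at least $m/8$ places, then $\|w\|^2\ge m^{1-2\beta}/2$.

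We claim that the divergence for one subject satisfies
$$\mathrm{KL}\lesssim\min\{\langle\Gamma_0w,w\rangle,\ N\|\Gamma_0w\|^2\}. \tag{D.1}$$
The first bound follows by revealing $X$ and using the regularity of $Q$.

For the second, condition on the times. Under both models, $W=(W_1,\dots,W_N)^\top$ is $N(0,S)$ with the same $S\succeq I_N$. Let $G$ be the matrix with rows $g(T_j)^\top$, and put
$$H=S^{-1}G,\qquad J=(I_d-G^\top S^{-1}G)^{1/2}.$$
Primes refer to $\theta'$, and $D=G'-G$. Given $W$, the vector $Z$ is distributed as $H^\top W+J\zeta$ with $\zeta\sim N(0,I_d)$. Use the same $\zeta$ in both models. Joint convexity of the divergence and regularity of $Q$ bound the divergence, given the times, by a constant times
$$\mathbb E|D^\top S^{-1}W|^2+\|J-J'\|_F^2\le\|D\|_F^2+\|J-J'\|_F^2 .$$

The residual $Z-H^\top W$ has covariance $J^2$. It is the sum of $-H^\top\varepsilon$ and an independent term, so $J^2\succeq H^\top H$. In particular $J$ is invertible, since $Jx=0$ would force $Gx=0$ and hence $J^2x=x$. Thus $H=OJ$ and $H'=O'J'$ with $\|O\|,\|O'\|\le1$, and
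$$J(J-J')+(J-J')J'=J^2-J'^2=H^\top D+D^\top H'=J\,O^\top D+D^\top O'\,J'.$$
Write this identity in an eigenbasis of $J$ on the left and of $J'$ on the right. Each entry of $J-J'$ is then a convex combination of the corresponding entries of $O^\top D$ and $D^\top O'$. Hence $\|J-J'\|_F^2\le2\|D\|_F^2$. Averaging over the times gives $\mathbb E\|D\|_F^2=N\|\Gamma_0w\|^2$, which proves (D.1).

The divergence for $n$ subjects is therefore at most a constant times
$$m\min\{nm^{-\alpha-2\beta},\ nNm^{-2\alpha-2\beta}\}\le m/C_1 .$$
For $C_1$ large, Lemma 5 gives a lower bound of order $m^{1-2\beta}$. This is the order of the sum of the first two terms of (1.3).

### D.2 The third term

Let $K=\lceil C_1(nN)^{1/(\nu+1)}\rceil\ge\max(d,8)$. For $\theta\in\{-1,1\}^K$, let $O_\theta$ be the plane rotation that turns $e_1$ towards $K^{-1/2}\sum_{k\le K}\theta_ke_{K+k}$ by the angle $K^{-\nu/2}$. With $X_0\sim N(0,\Gamma_0)$, put
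$$X=O_\theta X_0,\qquad\boldsymbol\beta_l=l^{\alpha/2}O_\theta e_l\quad(l\le d),$$
and draw $Y$ from $Q_Z$.

The eigenpairs of $\Gamma$ are $(j^{-\alpha},O_\theta e_j)$, and
$$\|(I-P_k)\Gamma^{1/2}\|\le k^{-\alpha/2}+K^{-\nu/2}\mathbf 1\{k<2K\}\le(1+2^{\nu/2})k^{-\nu/2}.$$
So these models belong to $\mathfrak M_{\rm G}(Q)$. Sign vectors that differ in at least $K/8$ places give central spaces at distance $\gtrsim K^{-\nu/2}$.

The law of $(X_0,Y)$ does not depend on $\theta$. Revealing $X_0$ bounds the divergence for $n$ subjects by
$$\tfrac12nN\,\mathbb E\|(O_\theta-O_{\theta'})X_0\|^2\lesssim nNK^{-\nu}\le K/C_1 .$$
Lemma 5 gives a lower bound of order $K^{-\nu}\asymp(nN)^{-\nu/(\nu+1)}$. Choosing the family with the larger bound proves the theorem. ∎

## E Proof of Theorem 3

Let $\psi_1,\dots,\psi_D\in C_c^\infty(0,1)$ be orthonormal with disjoint supports. Let $\Pi_0$ project onto their orthogonal complement, and put
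$$X=\sum_{l\le D}\xi_l\psi_l+X',\qquad X'\sim N(0,\Pi_0\Gamma_0\Pi_0).$$
Here $X'$ is independent of $(\xi,Y)$. The vector $\xi$ is centered, has a non-singular covariance, and is Gaussian or bounded. All indices will lie in $\mathrm{span}\{\psi_l\}$.

Such a model satisfies Assumption 1 for large $L$. It also satisfies Assumption 2. Indeed, $\lambda_j\asymp j^{-\alpha}$ by interlacing, the indices have finitely many nonzero eigen-coefficients, and
$$\|(I-P_K)\Gamma^{1/2}\|\lesssim K^{-\alpha/2}+\sum_l\|(I-P_K)\psi_l\|\lesssim K^{-\nu/2}.$$

Given the times, the errors and $X'$, the measurements depend on at most $N$ coordinates of $\xi$. It therefore suffices to match the laws of $(Y,(\xi_l)_{l\in\mathcal A})$ for all sets $\mathcal A$ with $|\mathcal A|\le N$. Parts (ii) and (iii) adapt the familiar fact that the parity of independent fair signs is independent of any proper subset of them.

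**(i)** Take $D=d+1$, and let $\zeta\sim N(0,1)$ be independent of $(Z,Y)$. Put $\xi=(Z_1+\zeta,Z_2,\dots,Z_d,\pm\zeta)$. The sign does not affect the law of any pair $(Y,\xi_l)$. The central spaces are $\mathrm{span}\{\psi_1\mp\psi_{d+1},\psi_2,\dots,\psi_d\}$, which are at distance $1$.

**(ii)** Take $D=d+1$ and $\xi\sim N(0,I_{d+1})$. Put $Z_1=(\xi_1\pm\xi_{d+1})/\sqrt2$ and $Z_l=\xi_l$ for $2\le l\le d$. Let $Y\in\{-1,1\}$ satisfy
$$\mathbb E[Y\mid X]=\prod_{l\le d}\chi(Z_l),\qquad\chi(z)=\tfrac12(\cos z-e^{-1/2}).$$
The link is regular, because $\chi$ is Lipschitz and $\sup|\chi|<1$. At a point where only the $l$-th factor vanishes, the gradient of the product is a nonzero multiple of the $l$-th coordinate vector. So the product is constant in no direction, and the link is irreducible.

A set $\mathcal A$ with $|\mathcal A|\le d$ omits some coordinate. Suppose it omits an $l\in\{2,\dots,d\}$. Then the conditional mean of $Y$ given the other coordinates is $0$ in both models, because $\mathbb E\chi(\xi_l)=0$. Suppose instead that it omits $1$ or $d+1$. Integrating out that coordinate gives the same function for both signs, because $\chi$ is even and the coordinate is symmetric. Hence the laws agree. The central spaces are those of part (i).

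**(iii)** Take $D=2N+1$, and give the cube $[-\pi,\pi]^D$ the uniform probability measure. Let $\mathcal P$ be the $L^2$ projection onto sums of functions of at most $N$ coordinates. By the Hoeffding decomposition, $\mathcal P$ is a finite linear combination of conditional expectations. It is therefore a bounded projection on the continuous functions with the supremum norm. Call its range there $\mathcal J$, which is a Banach space.

For a continuous function $r$, define an operator on $\mathcal J^2$ by
$$\mathcal T_r(u,w)=\big(\mathcal P(u+rw),\ \mathcal P(ru+r^2w)\big).$$
It depends continuously on $r$.

Let $\mathbf 1=(1,\dots,1)^\top$. Both $\cos(\mathbf 1^\top x)$ and $\cos(2\,\mathbf 1^\top x)$ are orthogonal to every function of at most $2N$ coordinates. So for $r=\frac12\cos(\mathbf 1^\top x)$ we get $\mathcal T_r(u,w)=(u,w/8)$, which is invertible.

Fix a small $\delta>0$, and put $r_\theta(x)=\frac12\cos(\theta^\top x)+\delta\,\theta^\top x$. For $\theta$ near $\mathbf 1$, we have $|r_\theta|<1$ on the cube, and $\mathcal T_{r_\theta}$ has a uniformly bounded inverse. Solve
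$$\mathcal T_{r_\theta}(u,w)=\big(0,\ \mathcal P(r_{\mathbf 1}-r_\theta)\big),$$
and set $f_\theta=1+u+r_\theta w$. Then
$$\mathcal Pf_\theta=1,\qquad\mathcal P(r_\theta f_\theta)=\mathcal Pr_{\mathbf 1}. \tag{E.1}$$
Also $f_\theta\to1$ uniformly as $\theta\to\mathbf 1$. Hence $f_\theta$ is a positive density for $\theta$ near $\mathbf 1$.

Let $\xi$ have density $f_\theta$, and let $Y\in\{-1,1\}$ satisfy $\mathbb E[Y\mid\xi]=r_\theta(\xi)$. This is a single-index model with central space $\mathrm{span}\{\sum_l\theta_l\psi_l\}$. The joint density of $(\xi,Y)$ is $f_\theta(x)(1+yr_\theta(x))/2$. By (E.1), the law of $Y$ together with any $N$ coordinates does not depend on $\theta$.

In particular $\mathbb E\xi=0$ and $\mathbb E[Y\xi_l]=\delta\pi^2/3$ for every $l$. Thus $\mathbb E[Y\theta^\top\xi]>0$, and the link is covering. Any two non-proportional values of $\theta$ near $\mathbf 1$ give the required models. ∎

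## F Assisting Lemmas

Lemmas 2–4 use the notation and the constants $\tau,p$ of Appendix B. Put $\|u\|_\Lambda^2=\langle\Gamma u,u\rangle+\|u\|^2/N$.

**Lemma 2.** *Under Assumptions 1 and 2, the following hold, and they also hold with $U$ and $V$ interchanged.*

*(a) $\sup_{K,t}\|\Gamma^{1/2}h_{K,t}\|\lesssim1$, and $\|X(t)\|_{2p}\lesssim1$ for almost every $t$.*

*(b) $\mathbb E[U\mid X]=P_KX$, and $\|\mathbb E[\langle U,u\rangle^2\mid X]\|_2\lesssim\|u\|_\Lambda^2$ for $u\in\mathcal H_K$. Consequently, if $\zeta$ is independent of $U$ given $X$, then*
$$\mathbb E[\zeta^2\langle U,u\rangle^2]\lesssim\big\|\mathbb E[\zeta^2\mid X]\big\|_2\,\|u\|_\Lambda^2.$$
*In particular, $\mathbb E[\langle U,u\rangle^2\langle V,w\rangle^2]\lesssim\|u\|_\Lambda^2\|w\|_\Lambda^2$ for $u,w\in\mathcal H_K$.*

*(c) For every linear map $M$ from $\mathcal H_K$ to a Hilbert space, $\|MU\|_{2p}^2\lesssim\mathrm{tr}(M\Sigma M^*)+\|M\|^2K/N$.*

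*Proof.* (a) Split $h_{K,t}$ into dyadic blocks of coordinates. By (1.4) and Assumption 2, $\Gamma^{1/2}$ maps the $l$-th block to a vector of norm $\lesssim2^{l(1-\nu)/2}$. These norms are summable. Since $P_KX(t)=\langle X,h_{K,t}\rangle$, Assumption 1 and Fatou's lemma along an almost everywhere convergent subsequence give the second claim.

(b) Given $X$, the summands of $U$ are i.i.d. with mean $P_KX$. Therefore
$$\mathbb E[\langle U,u\rangle^2\mid X]\le\langle X,u\rangle^2+\frac1{N_1}\int(X(t)^2+\mathbb E\varepsilon_1^2)u(t)^2\,dt.$$
Apply Minkowski's inequality and (a). The consequences follow by conditioning on $X$ and using the Cauchy–Schwarz inequality.

(c) Assumption 1, applied coordinatewise, gives $\|MP_KX\|_{2p}^2\lesssim\mathrm{tr}(M\Sigma M^*)$. The Marcinkiewicz–Zygmund inequality in Hilbert space, applied given $X$, gives
$$\|U-P_KX\|_{2p}^2\lesssim N^{-1}\|W_1h_{K,T_1}\|_{2p}^2\lesssim K/N.\qquad∎$$

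**Lemma 3.** *Let $\bar\xi$ be the average of $n'\asymp n$ independent copies of a random vector $\xi$ in a separable Hilbert space. Suppose that*
$$\mathbb E\|\xi\|^2\lesssim a,\qquad\sup_{\|u\|=1}\mathbb E\langle\xi,u\rangle^2\lesssim an^{-\tau},\qquad\|\xi\|_p^2\lesssim an^{1-\tau}.$$
*Then $\|\bar\xi-\mathbb E\xi\|^2\lesssim a/n$ with probability $1-O(n^{-4})$.*

*Proof.* Let $S$ be a sum of independent centered vectors $\zeta_i$, and put $\sigma^2=\sup_{\|u\|=1}\sum_i\mathbb E\langle\zeta_i,u\rangle^2$. For $p>2$, the Fuk–Nagaev inequality of Einmahl and Li (2008) gives
$$\mathbb P\big(\|S\|\ge2\mathbb E\|S\|+x\big)\le e^{-x^2/(3\sigma^2)}+C_px^{-p}\sum_i\mathbb E\|\zeta_i\|^p.$$
Take $\zeta_i=\xi_i-\mathbb E\xi$ and $x=\sqrt{na}$. Then $\mathbb E\|S\|\lesssim\sqrt{na}$, and the right side is at most $e^{-cn^\tau}+Cn^{1-\tau p/2}=O(n^{-4})$. ∎

**Lemma 4.** *Let $\bar\Xi$ be the average of $n'\asymp n$ independent copies of a self-adjoint random matrix $\Xi$ of size $K\lesssim n$. Then*
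$$\|\bar\Xi-\mathbb E\Xi\|_p\lesssim\sqrt{\|\mathbb E\Xi^2\|\log n/n}+n^{1/p-1}(\log n)\|\Xi\|_p .$$

*Proof.* Theorem A.1 of Chen, Gittens and Tropp (2012) concerns independent, symmetrically distributed self-adjoint matrices $Y_i$ of size $K\ge3$. For $p\ge2$ and $r\ge\max(p,2\log K)$, it states that
$$\Big\|\sum_iY_i\Big\|_p\le\sqrt{er}\,\Big\|\sum_i\mathbb EY_i^2\Big\|^{1/2}+2er\,\Big\|\max_i\|Y_i\|\Big\|_p .$$
Symmetrize with random signs, and bound the maximum of the $p$-th powers by their sum. ∎

**Lemma 5.** *Let models be indexed by $\theta\in\{-1,1\}^m$, with $m$ larger than an absolute constant. Suppose that all pairwise divergences of the data are at most $m/400$. Suppose also that sign vectors differing in at least $m/8$ places give central spaces at distance at least $x$. Then every estimator has error at least $x/2$ with probability at least $0.9$ under one of the models.*

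*Proof.* The Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9) provides at least $2^{m/8}$ sign vectors that differ pairwise in at least $m/8$ places. Fano's inequality (Yu, 1997) bounds the largest error probability from below by $1-(m/400+\log2)/((m/8)\log2)$. This exceeds $0.9$ for large $m$. ∎
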